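\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\un}{\mathbf 1}
\newcommand{\gal}{^{\circ}}
\newcommand{\Cb}{\mathscr{C}_{\mathrm b}}
\newcommand{\QL}{\mathscr{QL}}
\newcommand{\ML}{\mathscr{L}}
\newcommand{\set}[2]{\{#1\mid #2\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ldom}{ldom}
\DeclareMathOperator{\idom}{idom}
\DeclareMathOperator{\intt}{int}

\title{Upper limits of quasi-linear forms and the G\"artner-Ellis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the generalised G\"artner-Ellis
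theorem of Akian, Gaubert and Kolokoltsov. It uses one finite covering
argument, applied to the upper limit of a sequence of quasi-linear forms.
This argument produces points at which the rate function touches the
Moreau conjugate of the limiting logarithmic moment generating function,
and these points suffice to identify it. One hypothesis of the theorem
turns out to be superfluous. We apply the method to the families of
sequences which arise in stochastic control.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be two spaces, and let $b$ be a map from $X\times Y$ to
$\rmax=\R\cup\{-\infty\}$. The Moreau conjugacies~\cite{moreau} with
kernel $b$ act on functions with values in $\rbar=\R\cup\{\pm\infty\}$ by
\begin{align*}
Bf(x)&=\sup_{y\in Y}\,(b(x,y)-f(y)),\\
B\gal g(y)&=\sup_{x\in X}\,(b(x,y)-g(x)).
\end{align*}
In all sums, $-\infty$ is absorbing. When $b$ is a scalar product, both
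maps are the Legendre-Fenchel transform, and the G\"artner-Ellis
theorem~\cite[Theorem~2.3.6]{DZ} gives conditions under which $B\gal g$
is the rate function of a sequence of measures whose scaled logarithmic
moment generating functions tend to $g$.

Akian, Gaubert and Kolokoltsov~\cite[Theorem~5.2 and Corollary~5.4]{AGK}
extended this theorem to general kernels, and to quasi-linear forms, a
class which contains suprema of logarithmic moment functionals. Their
paper does not print the proofs, but indicates that the theorem follows
from six results. Three concern weak convergence: a portmanteau theorem,
a compactness theorem and a Varadhan-type theorem. The three others,
established in~\cite{AGK2}, describe the existence and uniqueness of the
solutions of $Bf=g$ by coverings, in the line of
Vorobyev~\cite{vorobyev} and Zimmermann~\cite{zimmermann}. For the
Legendre-Fenchel transform, the strategy of compactness followed by
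uniqueness is due to O'Brien and Vervaat~\cite{OV},
Puhalskii~\cite{puhalskii} and Gulinsky~\cite{gulinsky}.

The closest later result that we know is due to
Zapata~\cite[Theorem~1.1]{zapata}. It allows any family of continuous
real test functions on a regular space, and gives the lower bound at
exposed points. Its proof uses an integral representation and duality
bounds for maxitive functionals, a tail estimate, a separation lemma for
exposed points, and the concentration of the tilted functional near such
a point. It does not address the covering assertion of~\cite{AGK}, nor
the topologically essential points.

In this paper, we derive all the assertions of the theorem of~\cite{AGK}
from three lemmas, each with a proof of a few lines. The upper limit $L$
of the forms is max-plus linear, and has a rate function
$f\geq B\gal g$. Tightness, after a truncation of $b(x,\cdot)$, provides
a \emph{point} $y$ such that $g(x)\leq b(x,y)-f(y)$. Then
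\begin{equation}\label{chain}
g(x)\leq b(x,y)-f(y)\leq b(x,y)-B\gal g(y)\leq g(x),
\end{equation}
so that $y$ is a subgradient of $g$ at $x$, at which $f=B\gal g$. This
chain takes the place of the theory of the equation $Bf=g$ in~\cite{AGK},
and of the separation and concentration steps in~\cite{zapata}. No
portmanteau or integral representation theorem is used, and no convergent
subsequence is needed to identify the rate function. The hypothesis
of~\cite{AGK} that $b$ be coercive or that $B\gal g$ have a compactness
property also disappears.

Section~\ref{sec-moreau} draws the consequences of~\eqref{chain}.
Quasi-linear forms are recalled in Section~\ref{sec-quasi}, and their
upper limits are studied in Section~\ref{sec-upper}. The theorem is proved
in Section~\ref{sec-main}. Section~\ref{sec-control}, which is not needed
for it, treats the variant for control problems.

\section{Contact sets of Moreau conjugacies}\label{sec-moreau}

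\subsection{Subdifferentials and coverings}

The definitions in this section and the next are those of~\cite{AGK}.
Throughout, $X$ is a Hausdorff space, $Y$ is a nonempty Polish space, and
$b_x:=b(x,\cdot)$ is continuous for every $x\in X$. Each of the
alternative hypotheses in the theorem of~\cite{AGK} implies this
continuity. Given $g:X\to\rbar$, we write $h=B\gal g$. Since
$b(x,y)-f(y)\leq g(x)$ is equivalent to $b(x,y)-g(x)\leq f(y)$, we have
\begin{equation}\label{galois}
Bf\leq g\iff f\geq h .
\end{equation}
In particular, $Bh\leq g$. We set $\ldom h=\{h<+\infty\}$ and
$\dom h=h^{-1}(\R)$, and we denote by $\idom g$ the set of points at which
$g$ is finite and near which it is bounded above. The
\emph{subdifferential} of $g$ at $x$ is
\[
\partial\gal g(x)=\set{y}{b(x,y)\in\R,\ h(y)=b(x,y)-g(x)} .
\]

We say that a set $S\subset\ldom h$ \emph{covers} if it meets
$\partial\gal g(x)$ for every $x\in\idom g$. In other words,
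$\{(\partial\gal g)^{-1}(y)\}_{y\in S}$ is a covering of $\idom g$.
Suppose that $\ldom h$ covers. A point $y\in\ldom h$ is
\emph{algebraically essential} if $(\ldom h)\setminus\{y\}$ does not
cover. It is \emph{topologically essential} if $(\ldom h)\setminus U$ does
not cover, for any open $U\ni y$. These points form two sets $Z_a$ and
$Z_t$, and we put
\[
Z=Z_a\cup\intt(Z_t),
\]
where $\intt(Z_t)$ is the interior of $Z_t\cap\dom h$ in $\dom h$. The
covering is \emph{topologically minimal} if $Z_t=\ldom h$.

Finally, $h$ is \emph{quasi-continuous on its domain} if, in the space
$\dom h$, the pre-image under $h$ of any open set lies in the closure of
its interior.

\subsection{The contact set}

\begin{lemma}\label{contact}
Let $h$ be quasi-continuous on its domain, and let $f\geq h$ be lower
semicontinuous (l.s.c.). Suppose that for every $x\in\idom g$ there is
$y\in Y$ with $g(x)\leq b(x,y)-f(y)$. Then $\ldom h$ covers, and $f=h$
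on $Z$.
\end{lemma}

\begin{proof}
Consider the contact set $S=\set{y\in\dom h}{f(y)=h(y)}$. For $x$ and $y$
as in the statement, \eqref{chain} holds. As $g(x)$ is finite, so are
$b(x,y)$, $f(y)$ and $h(y)$, and $y\in S\cap\partial\gal g(x)$. Thus $S$
covers, and so does every larger subset of $\ldom h$. By the definition of
essential points,
\[
Z_a\subset S\quad\text{and}\quad Z_t\subset\overline S .
\]
Suppose now that $h(y)<c<f(y)$ for some $y\in\intt(Z_t)$, and argue in the
space $\dom h$. By quasi-continuity, the open neighbourhood
$\intt(Z_t)\cap\{f>c\}$ of $y$ meets the interior of $\{h<c\}$. The
intersection is a nonempty open set contained in $\overline S$, so it
meets $S$. This is impossible, since $h<c<f$ on it.
\end{proof}

The conclusion is that of~\cite[Theorem~4.6]{AGK2}, and the link between
maximisers and subdifferentials comes from that paper. Here the existence
of a maximiser is the hypothesis, and it will be supplied by tightness.

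\section{Quasi-linear forms}\label{sec-quasi}

Let $\Cb$ be the set of continuous maps $Y\to\rmax$ which are bounded
above. We write $\vee,\wedge$ for $\max,\min$. A map $F:\Cb\to\rmax$ is a
\emph{quasi-linear form} if it is isotone and if, for some
$\alpha\in\rmax$,
\begin{subequations}\label{ql}
\begin{align}
F(\lambda+\varphi)&=\lambda+F(\varphi),\label{ql1}\\
F(\varphi\vee\psi)&\leq\alpha+\bigl(F(\varphi)\vee F(\psi)\bigr)\label{ql2}
\end{align}
\end{subequations}
for all $\lambda\in\rmax$ and all $\varphi,\psi$. The infimum of these
$\alpha$ is $\rho(F)$. We denote by $\QL$ the set of quasi-linear forms
which are \emph{continuous}, meaning that $F(\varphi_k)\to F(\varphi)$
when $\varphi_k\uparrow\varphi$ in $\Cb$, and by $\ML$ the set of
$F\in\QL$ with $\rho(F)\leq0$. \emph{Weak convergence} is pointwise
convergence on $\Cb$. The basic example, for a probability measure $\mu$,
is
\begin{equation}\label{logmom}
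F(\varphi)=\varepsilon\log\int_Y e^{\varphi/\varepsilon}\,d\mu,
\qquad \rho(F)\leq\varepsilon\log 2 .
\end{equation}

We shall use Baire's elementary observation that every l.s.c.\ map
$\varphi:Y\to\rbar$ is the limit of a nondecreasing sequence of $\Cb$. If
$d$ is the metric of $Y$, one may take
\[
\varphi_k(y)=\log\inf_{z\in Y}\bigl((e^{\varphi(z)}\wedge k)+k\,d(y,z)\bigr).
\]

A form $F\in\QL$ is extended in two steps. For an l.s.c.\ map
$\varphi:Y\to\rmax$, one sets
$F(\varphi)=\sup\set{F(\chi)}{\chi\in\Cb,\ \chi\leq\varphi}$. For an
arbitrary map $\varphi:Y\to\rmax$, one then takes the infimum of $F$ over
the l.s.c.\ majorants of $\varphi$. The extension has values in $\rbar$.
It is clearly isotone and satisfies~\eqref{ql1}.

It also satisfies~\eqref{ql2}, with the same $\alpha$. Indeed, let
$\varphi,\psi$ be l.s.c., and take $\varphi_k\uparrow\varphi$ and
$\psi_k\uparrow\psi$ with $\varphi_k,\psi_k\in\Cb$. If $\chi\in\Cb$ and
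$\chi\leq\varphi\vee\psi$, then
$\chi\wedge(\varphi_k\vee\psi_k)\uparrow\chi$, whence
$F(\chi)\leq\alpha+(F(\varphi)\vee F(\psi))$ by continuity. This settles
the l.s.c.\ case, and the general case follows by taking infima.

For $A\subset Y$, let $\un_A$ be equal to $0$ on $A$ and to $-\infty$
elsewhere. We abbreviate $F(\un_A)$ to $F(A)$.

The form with \emph{density} $f:Y\to\rbar$ is
$\varphi\mapsto\sup_Y(\varphi-f)$. Its value at $A$ is $-\inf_A f$, and
its restriction to $\Cb$ belongs to $\ML$ if $f$ is bounded below. This
restriction has at most one l.s.c.\ density: by Baire's observation, such
a density is the supremum of the $\varphi\in\Cb$ at which the form is
nonpositive.

\section{Upper limits of quasi-linear forms}\label{sec-upper}

Call a map $L:(\rmax)^Y\to\rbar$ \emph{max-plus linear} if it is isotone
and satisfies~\eqref{ql} with $\alpha=0$. Call it \emph{bounded} if
$L(Y)<+\infty$, and \emph{tight} if $\inf_K L(K^c)=-\infty$, where $K$
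ranges over the compact subsets of $Y$.

If $F_n\in\QL$ and $\rho(F_n)\to0$, then
\[
L(\varphi)=\limsup_{n\to\infty}F_n(\varphi)
\]
is max-plus linear, because upper limits commute with finite maxima. The
sequence is \emph{asymptotically tight} when $L$ is tight. Passing to a
subsequence or to a subnet can only decrease $L$, so it preserves
boundedness and tightness.

To any max-plus linear $L$ we associate the function
\begin{equation}\label{rate}
f_L(y)=-\inf\set{L(U)}{U\text{ open},\ y\in U} .
\end{equation}
It is l.s.c., since $\{f_L>c\}$ is the union of the open sets $U$ with
$L(U)<-c$. Moreover, $f_L\geq-L(Y)$.

\begin{lemma}\label{maximum}
Let $L$ be max-plus linear and $\varphi:Y\to\rmax$.
\begin{itemize}
\item[(a)] If $\varphi$ is l.s.c., then
$L(\varphi)\geq\varphi(y)-f_L(y)$ for every $y\in Y$.
\item[(b)] If $L$ is bounded and tight, and $\varphi$ is upper
semicontinuous (u.s.c.) and bounded above, then
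$L(\varphi)\leq\varphi(y)-f_L(y)$ for some $y\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For any real $c<\varphi(y)$, the set $U=\{\varphi>c\}$ is an open
neighbourhood of $y$, and $\varphi\geq c+\un_U$. Hence
$L(\varphi)\geq c+L(U)\geq c-f_L(y)$.

(b) Suppose that $\varphi(y)-f_L(y)<L(\varphi)$ for all $y$; in
particular, $L(\varphi)>-\infty$. Say that $U\subset Y$ is small if
\[
\sup_U\varphi+L(U)<L(\varphi).
\]
Along the open neighbourhoods of $y$, the two terms on the left are
bounded above and decrease to $\varphi(y)$ and $-f_L(y)$. So every point
has a small open neighbourhood. By tightness, the complement of some
compact set is small. Therefore $Y$ is a finite union of small sets $U_j$.
Applying $L$ to
$\varphi\leq\max_j(\sup_{U_j}\varphi+\un_{U_j})$ gives
$L(\varphi)<L(\varphi)$.
\end{proof}

In particular, when $L$ is bounded and tight,
\begin{subequations}
\begin{align}
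L(\varphi)&=\textstyle\sup_Y(\varphi-f_L)&&\text{for }\varphi\in\Cb,
\label{rep}\\
L(G)&\geq\textstyle-\inf_G f_L&&\text{for open }G,\label{open}\\
L(C)&\leq\textstyle-\inf_C f_L&&\text{for closed }C.\label{closed}
\end{align}
\end{subequations}

Formula~\eqref{rate} and the use of a finite covering are classical,
see~\cite[Theorem~4.1.11]{DZ}. The representation~\eqref{rep} of abstract
maxitive functionals is studied by Bell and Bryc~\cite{BB}, and by Kupper
and Zapata~\cite{KZ}, who also treat upper limits in this way and show
that the supremum is attained. The bounds on sets are found
in~\cite{KZ,zapata}. The point of~(b) is that strict inequalities give the
bound and a maximiser in a single step.

\section{Contact sets and convergence of quasi-linear forms}
\label{sec-main}

For $x\in X$ and $W\subset X$, put $b_{x,W}=\sup_{w\in W}b_w-b_x$.
Following~\cite{AGK}, we call $b$ \emph{upper coercive} if every
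neighbourhood of every $x\in X$ contains a finite set $W$ such that $b_x$
is bounded above on $\{b_{x,W}\leq\beta\}$ for all $\beta\in\R$. We call
it \emph{strongly coercive} if, instead, these sublevel sets are required
to be relatively compact.

The next lemma is an exact version of the truncation customary in
Varadhan's lemma~\cite[Section~4.3]{DZ}.

\begin{lemma}\label{truncation}
Let $b$ be upper coercive, and let $L$ be max-plus linear with
$L(b_w)\leq g(w)$ for all $w\in X$. If $x\in\idom g$ and $L(b_x)=g(x)$,
then $L(b_x\wedge M)=g(x)$ for some $M\in\R$.
\end{lemma}

\begin{proof}
Take $W$ as above, in a neighbourhood of $x$ on which $g<+\infty$. Choose
$\beta\in\R$ with $\max_W g-\beta<g(x)$, and let $M\in\R$ bound $b_x$
above on $\{b_{x,W}\leq\beta\}$. Where $b_x>M$ we have $b_{x,W}>\beta$,
so
\[
b_x\leq(b_x\wedge M)\vee\max_{w\in W}(b_w-\beta).
\]
The value of $L$ at the last term is less than $g(x)$. Hence
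$g(x)\leq L(b_x\wedge M)\leq L(b_x)=g(x)$.
\end{proof}

We shall need the following assumptions:
\begin{itemize}
\item[(A1)] $Y$ is discrete, or $h>-\infty$ on $Y$;
\item[(A2)] $h$ is quasi-continuous on its domain;
\item[(A3)] $b$ is upper coercive.
\end{itemize}

\begin{theorem}\label{main}
Let $(F_n)$ be an asymptotically tight sequence of $\QL$, with
$\rho(F_n)\to0$ and $\limsup_nF_n(Y)<+\infty$. Put
\begin{equation}\label{defg}
g(x)=\limsup_{n\to\infty}F_n(b_x),\qquad h=B\gal g,
\end{equation}
and let $\overline F$ be the form with density $h$. Under (A1)--(A3), the
following hold.
\begin{itemize}
\item[(i)] Some subsequence of $(F_n)$ converges weakly to an element of
$\ML$.
\item[(ii)] The sets $(\partial\gal g)^{-1}(y)$, $y\in\ldom h$, form a
covering of $\idom g$.
\item[(iii)] Every weak accumulation point of $(F_n)$ has a unique l.s.c.\
density $f$, and $f\geq h$. For every closed $C\subset Y$,
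$\limsup_nF_n(C)\leq\overline F(C)$.
\end{itemize}
If the upper limit in~\eqref{defg} is a limit for all $x\in\idom g$, then
also:
\begin{itemize}
\item[(iv)] The densities in (iii) are equal to $h$ on $Z$. For every open
$G\subset Y$, $\liminf_nF_n(G)\geq\overline F(G\cap Z)$.
\item[(v)] If the covering in (ii) is topologically minimal, then $F_n$
converges weakly to $\overline F$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $L$ be the upper limit of $(F_n)$ along any subsequence or subnet.
Since $L(b_x)\leq g(x)$, Lemma~\ref{maximum}(a) gives $Bf_L\leq g$, that
is,
\begin{equation}\label{above}
f_L\geq h .
\end{equation}
Suppose moreover that $L(b_x)=g(x)$ for all $x\in\idom g$. For each such
$x$, Lemmas~\ref{truncation} and~\ref{maximum}(b) give $M$ and $y$ with
\[
g(x)=L(b_x\wedge M)\leq b(x,y)-f_L(y).
\]
So, by Lemma~\ref{contact},
\begin{equation}\label{touch}
\ldom h\text{ covers, and }f_L=h\text{ on }Z .
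\end{equation}
Thus~\eqref{touch} holds for the whole sequence and, under the additional
hypothesis of (iv) and (v), for every subsequence or subnet. It remains to
read off the assertions.

(ii) This is~\eqref{touch} for the whole sequence.

(iii) An accumulation point coincides on $\Cb$ with the $L$ of a subnet.
By~\eqref{rep} its l.s.c.\ density is $f_L$, and~\eqref{above} applies.
The bound on closed sets is~\eqref{closed} and~\eqref{above} for the whole
sequence.

(iv) The first claim is~\eqref{touch}. For the second, take a subsequence
along which $F_n(G)$ tends to its lower limit. By~\eqref{open}
and~\eqref{touch}, this limit is
$L(G)\geq-\inf_Gf_L\geq-\inf_{G\cap Z}h$.

(v) We have $Z_t=\ldom h$. If $Y$ is discrete, then $Z_a=Z_t$. If
$h>-\infty$, then $Z_t=\dom h=\intt(Z_t)$. In both cases $Z=\ldom h$,
so~\eqref{above} and~\eqref{touch} give $f_L=h$ on $Y$, for every
subsequence. By~\eqref{rep}, for $\varphi\in\Cb$, all subsequences of
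$F_n(\varphi)$ have the same upper limit $\overline F(\varphi)$. Hence
$F_n(\varphi)\to\overline F(\varphi)$.

(i) Choose diagonally a subsequence along which $F_n(U)$ converges in
$\rbar$ for each $U$ in a countable base of $Y$. By~\eqref{rate}, all its
subsequences have the same function $f_L$. As in (v), it converges weakly
to the form with density $f_L$. This form is in $\ML$, because $f_L$ is
bounded below.
\end{proof}

The diagonal extraction in (i) is the usual one,
see~\cite[Lemma~4.1.23]{DZ}. Note that (A1) is used only in (v).

\begin{corollary}[Generalised G\"artner-Ellis theorem]\label{GE}
Let $F_n\in\QL$ with $\rho(F_n)\to0$, and define $g,h$ by~\eqref{defg}.
Assume (A1) and (A2). Assume also that $b$ is strongly coercive, and that
$b_{x_0}$ is bounded below for some $x_0\in\idom g$. Then assertions
(i)--(iii) of Theorem~\ref{main} hold, and so do (iv) and (v) when the
upper limit in~\eqref{defg} is a limit on $\idom g$.
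\end{corollary}

\begin{proof}
Each $b_x$ is bounded above on compact sets, so (A3) holds. Let
$L=\limsup_nF_n$, and let $b_{x_0}\geq m\in\R$. Then
$L(Y)\leq g(x_0)-m<+\infty$. Take $W$, given by strong coercivity, in a
neighbourhood of $x_0$ on which $g<+\infty$. The closure $K$ of
$\{b_{x_0,W}\leq\beta\}$ is compact, and
$\un_{K^c}\leq\max_{w\in W}b_w-\beta-m$. Hence
$L(K^c)\leq\max_Wg-\beta-m$, which tends to $-\infty$ as
$\beta\to+\infty$. So Theorem~\ref{main} applies.
\end{proof}

Theorem~\ref{main} and Corollary~\ref{GE} contain Theorem~5.2 and
Corollary~5.4 of~\cite{AGK}. That theorem makes one further assumption:
\begin{itemize}
\item[(A4)] either $\{b_x-h\geq\beta\}$ is relatively compact for all
$x\in X$ and $\beta\in\R$; or $b$ is \emph{coercive}, meaning that
$\{b_{x,V}\leq\beta\}$ is relatively compact for all $x\in X$, all
neighbourhoods $V$ of $x$ and all $\beta\in\R$.
\end{itemize}
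Its removal is a real gain in generality. Take $X=[0,+\infty)$, $Y=\R$ and
$b(x,y)=xy$, and let $F_n$ be given by~\eqref{logmom}, with
$\varepsilon=1/n$ and $\mu$ the centred Gaussian law of variance $1/n$.
Then $g(x)=x^2/2$ and $h(y)=(y\vee0)^2/2$. Both $b_0-h$ and $b_{0,V}$
vanish on $(-\infty,0]$, so (A4) fails. On the other hand, (A3) holds with
$W=\{tx\}$ and $t>1$ close to $1$, and Theorem~\ref{main} applies, with
$Z=(0,+\infty)$.

Exposed points need no separate treatment. If $x\in\idom g$ and $y$ is the
only maximiser of $b_x-h$, then (ii) and $Bh\leq g$ force
$\partial\gal g(x)=\{y\}$, so that $y\in Z_a$.

\section{An application to controlled families}\label{sec-control}

In long-term investment problems, such as those of~\cite{pham}
and~\cite[Section~VI]{AGK}, one maximises an upper limit over a control
$i\in I$. The resulting functional is still max-plus linear, but it need
not be tight. Assumption (A4) then provides the maximiser, as it does
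in~\cite[Theorem~3.5]{AGK2}, and we recover~\cite[Theorem~5.5]{AGK}.

\begin{theorem}\label{control}
For each $i\in I$, let $(F_{n,i})_n$ be an asymptotically tight sequence
of $\QL$, with $\rho(F_{n,i})\to0$ and $\limsup_nF_{n,i}(Y)<+\infty$. Put
\[
L=\sup_{i\in I}\limsup_{n\to\infty}F_{n,i},\quad g(x)=L(b_x),\quad f=f_L .
\]
Under (A1)--(A4), the bounds~\eqref{open} and~\eqref{closed} hold, and
$Bf\leq g$, with equality on $\idom g\cup g^{-1}(-\infty)$. Moreover,
$\ldom h$ covers, $f\geq h$, and $f=h$ on $Z$. Consequently,
$L(C)\leq-\inf_Ch$ for closed $C$, and $L(G)\geq-\inf_{G\cap Z}h$ for open
$G$.
\end{theorem}

\begin{proof}
Lemma~\ref{maximum}(a) gives~\eqref{open} and $Bf\leq g$, hence $f\geq h$.
Each $L_i=\limsup_nF_{n,i}$ satisfies $f_{L_i}\geq f$. So
Lemma~\ref{maximum}(b), applied to each $L_i$, yields
$L(\varphi)\leq\sup_Y(\varphi-f)$ when $\varphi$ is u.s.c.\ and bounded
above. This gives~\eqref{closed} and, with Lemma~\ref{truncation},
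$Bf=g$ on $\idom g$. Equality on $g^{-1}(-\infty)$ is trivial.

Fix $x\in\idom g$ and a neighbourhood $V$ of $x$ with $\sup_Vg<+\infty$.
By (A1) and $f\geq h$, the map $b_x-f$ is u.s.c., so the nonempty set
$E=\{b_x-f\geq g(x)-1\}$ is closed. On $E$, both $b_x$ and $f$ are finite,
and $f\geq h$ and $Bf\leq g$ give
\[
b_x-h\geq g(x)-1,\qquad b_{x,V}\leq\sup_Vg-g(x)+1 .
\]
By (A4), $E$ is compact. Thus $b_x-f$ attains its supremum $g(x)$, and
Lemma~\ref{contact} completes the proof.
\end{proof}

Since $\inf_Yf=-L(Y)$, the form with density $f$ belongs to $\ML$ exactly
when $L(Y)<+\infty$. This condition, automatic for normalised forms,
should be added to~\cite[Theorem~5.5]{AGK} for its assertion that the form
lies in $\ML$.

\end{document}
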